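\documentclass[a4paper]{amsart}
\usepackage{amsmath, amssymb, amsfonts}
\numberwithin{equation}{section}
\theoremstyle{plain}
 \newtheorem{theorem}{Theorem}[section]
 \newtheorem{corollary}[theorem]{Corollary}
 \newtheorem{lemma}[theorem]{Lemma}
 \newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
 \newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
 \newtheorem{remark}[theorem]{Remark}
\def\Sol{\operatorname{Sol}}
\def\p{\partial}
\def\AN{\mathcal A_N}
\def\AM{\mathcal A_M}
\def\UAN{{}_U\!\mathcal A_N}
\def\UAM{{}_U\!\mathcal A_M}
\begin{document}
\title[Boundary values and ideally analytic solutions]
{Boundary values and ideally analytic solutions\\
with a holomorphic parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Oshima's theorem that the ideally analytic
solutions of a complete system with regular singularities can be
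parametrized holomorphically across a resonant value of a parameter.
The differential operators that remove the poles are obtained by
inverting one triangular matrix of boundary values.
\end{abstract}
\maketitle

\section{Introduction}
Joint eigenfunctions on a symmetric space can be studied from the
boundary, where their differential equations have regular singularities
(cf.~\cite{KO}, \cite{O1}). For a generic eigenvalue, a characteristic
exponent and an analytic function on the edge of the boundary determine
a solution, given by a series of Frobenius type. When two exponents come
to differ by a vector of non-negative integers, the series may acquire
poles in the eigenvalue and the solutions may contain logarithms. For
ordinary differential equations the remedy goes back to \cite{Fr}. For a
single Fuchsian partial differential operator with one wall, the
solutions are constructed in \cite{Ma} with no condition on the exponents.

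Oshima \cite[Theorem~6.5]{O2} treats systems of matrices of operators
with several walls and a parameter $z$. He shows that the poles can be
cancelled by applying differential operators $R_{ij}$ to the data on the
edge, and that all ideally analytic solutions are obtained in this way,
even at the resonant value $z=0$. His proof constructs the series by
majorants and the Cauchy--Kowalevsky theorem. It obtains a holomorphic
basis for the indicial equation with the help of
\cite[Proposition~2.21]{OS}. It then subtracts the poles one at a time,
by an induction on their order inside an induction on the exponents.
We know of no other proof in this generality.

In this note we prescribe boundary values instead of subtracting poles.
A solution at $z=0$ is determined by finitely many coefficients of its
expansion, which we call its boundary values. It follows that
\emph{a meromorphic family of solutions has no pole unless its boundary
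values have one}. The boundary values of the Frobenius series form a
block triangular matrix of differential operators, whose diagonal blocks
are invertible matrices of functions of $z$. Inverting it gives a closed
formula for $(R_{ij})$ and proves holomorphy and completeness together.
Both inductions disappear, and the holomorphic basis for the indicial
equation comes from the same lemma. Convergence is proved by a direct
Cauchy estimate and is needed only for series without logarithms.

Several ingredients are borrowed. The recursion for the series, the
commutator argument for the remaining equations, and the fact that
leading terms solve the indicial equation are in
\cite[Theorems~3.1, 4.1 and 6.3]{O2}. Normalization by dual linear forms,
followed by inspection of the highest pole, is used for equations with
constant coefficients in the proof of \cite[Proposition~5.3]{O2}. Our
point is that it applies to the whole system. Grouping the terms whose
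exponents have the same limit is familiar from \cite{BS}. The weight in
our estimate is Nagumo's (cf.~\cite{Na}, \cite{Wa}), and other convergence
proofs with several Fuchsian variables are in \cite{Po} and \cite{DN}.
No result of these papers is assumed below.

In \S\ref{sec:CS} we state the hypotheses, and in \S\ref{sec:FS} we
construct the Frobenius series. In \S\ref{sec:BV} we define the
\emph{boundary value map} and show that it detects poles.
In \S\ref{sec:HP} we prove Oshima's theorem as Theorem~\ref{thm:main}.
In \S\ref{sec:EX} we compute an example on the upper half plane, which
also shows how the assertion of \cite{O2} on leading terms has to be read
for $z\ne0$.

\section{Complete systems with regular singularities}\label{sec:CS}
As in \cite{O2}, we work in fixed coordinates
$(t,x)=(t_1,\ldots,t_n,x_1,\ldots,x_{n'})$ on a real analytic manifold
$M$, with walls $t_\nu=0$ and connected edge $N=\{t=0\}$. Let $\AN$ and
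$\AM$ be the spaces of complex valued analytic functions on $N$ and near
$N$ in $M$, respectively. Let $U\subset\mathbb C$ be a disc centered at
$0$, which we may shrink. We write $\UAN$ and $\UAM$ for the spaces of
analytic functions on $N\times U$ and near $N\times U$ in $M\times U$
that are holomorphic in $z\in U$. Put $\vartheta_\nu=t_\nu\,\p/\p t_\nu$
and $\mathbb N=\{0,1,2,\ldots\}$. For $\lambda,\mu\in\mathbb C^n$ we write
$\lambda<\mu$ if $\mu-\lambda\in\mathbb N^n\setminus\{0\}$.

All our operators are $m\times m$ matrices of finite sums
$\sum a_{\alpha,\kappa}\vartheta^\alpha\p_x^\kappa$ with
$a_{\alpha,\kappa}\in\UAM$. Expanding the coefficients in $t$, we write
\[
 P=\sum_{\gamma\in\mathbb N^n}t^\gamma P^{\gamma}(x,z,\vartheta,\p_x),
 \qquad \sigma_*(P)=P^0.
\]

\begin{definition}
A function on the side $t_1,\ldots,t_n>0$ is \emph{ideally analytic} if
it belongs to the space of finite sums
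$\mathcal F=\sum_{\lambda\in\mathbb C^n}t^\lambda\,\mathbb C[\log t]\,\AM^m$.
Such a function has an expansion
\[
 u=\sum_{\mu\in\mathbb C^n}t^\mu u_\mu(\log t,x),
 \qquad u_\mu(y,x)\in\AN[y_1,\ldots,y_n]^m.
\]
We call $\mu$ an \emph{exponent} of $u$ if $u_\mu\ne0$. The
\emph{complete leading term} of $u$ is the sum of the terms $t^\mu u_\mu$
over the exponents that are minimal for $<$.
\end{definition}

The expansion is unique: continuation around the walls shows that the
functions $t^\lambda(\log t)^\alpha$, with $\lambda$ running over
representatives of $\mathbb C^n/\mathbb Z^n$, are linearly independent
over $\AM$. The exponents of $u$ lie in finitely many sets
$\lambda+\mathbb N^n$, so every $u\ne0$ has a minimal exponent. For fixed
$z$ we have
\begin{equation}\label{eq:low}
 t^\mu(Pu)_\mu=\sigma_*(P)(t^\mu u_\mu)
 \quad\text{if $u$ has no exponent $<\mu$.}
\end{equation}

Consider a system
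\[
 \mathcal M:\ P_iu=0\qquad(i=0,\ldots,q)
\]
in which $\sigma_*(P_i)=p_i(z,\vartheta)$ involves neither $x$ nor $\p_x$.
Its \emph{indicial equation} is
\[
 \overline{\mathcal M}:\ p_i(z,\vartheta)\bar u(t)=0\qquad(i=0,\ldots,q).
\]
For fixed $z$ let $\Sol_z\subset\mathcal F$ be the space of ideally
analytic solutions of $\mathcal M$, and let $V_z$ be the space of analytic
solutions of $\overline{\mathcal M}$ on $(0,\infty)^n$.

We assume that $\dim V_z=r<\infty$ for every $z\in U$, and that for
$z\ne0$ the space $V_z$ has a basis
\[
 \bar u_j=t^{\lambda_j(z)}f_j(z)\qquad(j=1,\ldots,r),
\]
where $\lambda_j:U\to\mathbb C^n$ and $f_j:U\to\mathbb C^m$ are
holomorphic. Let $d$ be the order of $P_0$ and let $\bar p_0(z,\xi)$ be
the part of $p_0(z,\xi)$ of degree $d$ in $\xi$. We assume further that
\begin{gather}
 \det\bar p_0(z,\xi)\ne0
 \quad\text{for }z\in U,\ \xi\in[0,\infty)^n\setminus\{0\},
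 \label{eq:poin}\\
 \det p_0\bigl(z,\lambda_j(z)+\gamma\bigr)\ne0
 \quad\text{for }z\in U\setminus\{0\},\ \gamma>0,\ 1\le j\le r,
 \label{eq:nonres}\\
 [P_0,P_i]=\sum_{j=0}^qS_{ij}P_j
 \quad\text{with }\sigma_*(S_{ij})=0\text{ for }j\ge1.
 \label{eq:inv}
\end{gather}

\begin{remark}
These are the hypotheses of \cite[Theorem~6.5]{O2}, including those
needed to define the solutions $T_{\bar u_j}$ in its statement.

{\rm i)} There $r$ is the dimension of the $\mathbb C[\vartheta]$-module
defined by $\overline{\mathcal M}$. This equals $\dim V_z$, since a basis
of the module turns $\overline{\mathcal M}$ into a system
$\vartheta_\nu v=A_\nu v$ with commuting matrices of size $r$.

{\rm ii)} Condition \eqref{eq:nonres} is \cite[(6.5)]{O2}. It is printed
there with the index $1$, but is applied to the operator satisfying
\eqref{eq:poin}.

{\rm iii)} Condition \eqref{eq:inv} comes from \cite[Theorem~4.1]{O2},
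which is invoked in the construction of $T_{\bar u_j}$. It cannot simply
be dropped, as $P_0=\vartheta$, $P_1=t$ shows. We use it only to see that
the series of the next section satisfy $P_1u=\cdots=P_qu=0$, so our proof
applies whenever they do.
\end{remark}

\section{Frobenius series}\label{sec:FS}
\begin{proposition}\label{prop:frob}
After shrinking $U$, there are an integer $K$ and columns
$D_{j,\gamma}(x,z,\p_x)$ of differential operators on $N$, with
$D_{j,0}=f_j(z)$ and with coefficients in $z^{-K}\UAN$, such that for
every $\phi\in\UAN$ the series
\[
 T_j\phi=\sum_{\gamma\in\mathbb N^n}t^{\lambda_j(z)+\gamma}D_{j,\gamma}\phi
\]
belongs to $z^{-K}t^{\lambda_j(z)}\UAM^m$ and solves $\mathcal M$ for
$z\ne0$.
\end{proposition}
\begin{proof}
We omit the index $j$. A series $u=\sum t^{\lambda+\gamma}u_\gamma(x,z)$
with $u_0=f\phi$ satisfies $P_0u=0$ if and only if
\begin{equation}\label{eq:rec}
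 p_0(z,\lambda+\gamma)u_\gamma
 =-\sum_{0\le\delta<\gamma}
   P_0^{\gamma-\delta}(x,z,\lambda+\delta,\p_x)u_\delta
 \qquad(\gamma>0).
\end{equation}
By \eqref{eq:nonres} this determines $u_\gamma=D_\gamma\phi$ for $z\ne0$.
Replace $U$ by a smaller disc. Then
$|\gamma|^{-d}p_0(z,\lambda+\gamma)-\bar p_0(z,\gamma/|\gamma|)$ tends to
$0$ uniformly as $|\gamma|\to\infty$. By \eqref{eq:poin} and compactness
there are $C_1$ and $k_0\ge1$ with
\begin{equation}\label{eq:est}
 \|p_0(z,\lambda+\gamma)^{-1}\|\le C_1|\gamma|^{-d}
 \quad\text{for }|\gamma|\ge k_0,\ z\in U.
\end{equation}
Thus only finitely many of these inverses have a pole at $z=0$, and we
take for $K$ the sum of the orders of their poles.

To prove convergence, replace $\phi$ by $z^K\phi$, so that every
$u_\gamma$ is holomorphic in $z$. Fix $(x^o,z^o)\in N\times U$. Choose
$0<\rho\le1$ so that $\phi$ and the coefficients of $P_0$ are holomorphic
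near the closed polydisc of radius $\rho$ about $(0,x^o,z^o)$. On it the
coefficients of $P_0^\gamma$ are $O(\rho^{-|\gamma|})$. Put
$h(x)=\rho-\max_\nu|x_\nu-x^o_\nu|$, or $h=\rho$ if $n'=0$. We claim that
for suitable $A$ and $L\ge1$
\begin{equation}\label{eq:nag}
 |u_\gamma(x,z)|\le AL^{|\gamma|}h(x)^{-d|\gamma|}
 \quad\text{if }h(x)>0,\ |z-z^o|\le\rho.
\end{equation}
Choose $A$ to bound the $u_\gamma$ with $|\gamma|<k_0$. Let
$k=|\gamma|\ge k_0$ and assume \eqref{eq:nag} for all $\delta<\gamma$.
On the polydisc of radius $h(x)/(k+1)$ about $x$ we have
$h\ge h(x)k/(k+1)$, and hence
$|u_\delta|\le e^dAL^{|\delta|}h(x)^{-d(k-1)}$. Cauchy's inequality gives
\[
 |(\lambda+\delta)^\alpha\p_x^\kappa u_\delta(x,z)|
 \le C_2k^dAL^{|\delta|}h(x)^{-dk}
 \quad\text{for }|\alpha|+|\kappa|\le d.
\]
The factor $k^d$ is cancelled by \eqref{eq:est}, so \eqref{eq:rec} yields
\[
 |u_\gamma(x,z)|\le AL^kh(x)^{-dk}\cdot
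 C_3\sum_{\epsilon\in\mathbb N^n\setminus\{0\}}(\rho L)^{-|\epsilon|}.
\]
The constants $C_2$ and $C_3$ do not depend on $\gamma$ or $L$. For large
$L$ the last factor is at most $1$. This proves \eqref{eq:nag}, and
$\sum t^\gamma u_\gamma$ converges uniformly near $(0,x^o,z^o)$.

Finally fix $z\ne0$ and put $F_i=P_iu\in t^\lambda\AM^m$. Since $P_0u=0$,
\eqref{eq:inv} gives $P_0F_i=\sum_{l\ge1}S_{il}F_l$. Suppose that the
$F_i$ are not all zero, and let $\lambda+\gamma$ be minimal among all
their exponents. Then $\gamma>0$, because
$(F_i)_\lambda=p_i(z,\lambda)u_0=0$. By \eqref{eq:low} we have
$p_0(z,\lambda+\gamma)(F_i)_{\lambda+\gamma}=0$ for every $i$, contrary to
\eqref{eq:nonres}.
\end{proof}

For a column $\phi=(\phi_1,\ldots,\phi_r)$ we put $T\phi=\sum_jT_j\phi_j$.

\section{Boundary values}\label{sec:BV}
Fix $z\in U$. The commuting operators $\vartheta_\nu$ preserve the finite
dimensional space $V_z$. Decomposing it into generalized eigenspaces, we
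get a basis
\[
 v_k=t^{\mu_k}g_k(\log t),\quad g_k\in\mathbb C[y]^m\qquad(k=1,\ldots,r).
\]
The $g_k$ belonging to the same exponent are linearly independent. Hence
there are rows $b_k$ of $m$ polynomials such that
$b_k(\p_y)g_l|_{y=0}=\delta_{kl}$ whenever $\mu_l=\mu_k$.

\begin{definition}
A \emph{boundary value map at $z$} is a map
$\beta=(\beta_1,\ldots,\beta_r):\mathcal F\to\AN^r$ of the form
\[
 \beta_ku=b_k(\p_y)u_{\mu_k}(y,x)\big|_{y=0},
\]
with $v_k$ and $b_k$ as above. In particular $\beta_kv_l=\delta_{kl}$.
\end{definition}

\begin{lemma}\label{lem:inj}
A boundary value map at $z$ is injective on $\Sol_z$.
\end{lemma}
\begin{proof}
Let $\mu$ be a minimal exponent of a nonzero $u\in\Sol_z$. By
\eqref{eq:low} the term $t^\mu u_\mu$ lies in $V_z$ for each fixed $x$.
Hence it equals $\sum_{\mu_k=\mu}(\beta_ku)(x)\,v_k$, and $\beta u\ne0$.
\end{proof}

\begin{corollary}\label{cor:gen}
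For $z\ne0$ the map $T:\AN^r\to\Sol_z$ is bijective, and the complete
leading term of $T\phi$ is $\sum_j\phi_j\bar u_j$.
\end{corollary}
\begin{proof}
Since $p_0(z,\lambda_k(z))f_k(z)=0$, condition \eqref{eq:nonres} excludes
$\lambda_k(z)>\lambda_j(z)$. This gives the leading term. It also gives
$\beta T=\mathrm{id}$ for a boundary value map at $z$ with
$v_k=\bar u_k$. Now apply Lemma~\ref{lem:inj}.
\end{proof}

Thus $T_j\phi$ is the solution denoted by $T_{\bar u_j}(\phi)$ in
\cite{O2}.

\emph{From now on $\beta$ is a fixed boundary value map at $z=0$.}
By a \emph{meromorphic family} we mean an element $u$ of
$\sum_jz^{-l}t^{\lambda_j(z)}\UAM^m$ for some $l$. Since
$t^{\lambda_j(z)}=t^{\lambda_j(0)}
e^{\langle\lambda_j(z)-\lambda_j(0),\log t\rangle}$, it has a Laurent
expansion $u=\sum_{s\ge-l}z^su^{(s)}$ with $u^{(s)}\in\mathcal F$. We put
$\beta u=\sum_sz^s\beta u^{(s)}$. As
$b_k(\p_y)e^{\langle\eta,y\rangle}|_{y=0}=b_k(\eta)$, this means
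\begin{equation}\label{eq:beta}
 \beta_k\Bigl(\sum_{\gamma\in\mathbb N^n}
 t^{\lambda_j(z)+\gamma}a_\gamma(x,z)\Bigr)
 =b_k\bigl(\lambda_j(z)-\lambda_j(0)\bigr)\,a_{\mu_k-\lambda_j(0)}(x,z),
\end{equation}
where $a_\gamma=0$ for $\gamma\notin\mathbb N^n$. In particular the series
for $\beta u$ converges, and $\beta$ commutes with multiplication by
functions of $z$.

\begin{lemma}\label{lem:pole}
Let $u$ be a nonzero meromorphic family that solves $\mathcal M$ for
$z\ne0$. Then the Laurent expansions of $u$ and $\beta u$ begin with the
same power of $z$. The same holds for solutions of $\overline{\mathcal M}$.
\end{lemma}
\begin{proof}
Let $u^{(s)}$ be the first nonzero coefficient. The coefficient of $z^s$
in $P_iu=0$ shows that $u^{(s)}\in\Sol_0$, so $\beta u^{(s)}\ne0$ by
Lemma~\ref{lem:inj}. The argument applies to $\overline{\mathcal M}$,
which is its own indicial equation.
\end{proof}

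\section{Solutions holomorphic in the parameter}\label{sec:HP}
We can now prove \cite[Theorem~6.5]{O2}. We include as part i) the
existence of the basis $\bar w_j$ that occurs in its statement. Our matrix
$(c_{ij})$ is the transpose of the one used there to define $\bar w_j$.

\begin{theorem}\label{thm:main}
Under the assumptions of \S\ref{sec:CS}, the following hold after
shrinking $U$.

{\rm i)} There is a matrix $C=(c_{ij}(z))$, holomorphic on
$U\setminus\{0\}$ with at most a pole at $0$, such that $c_{ij}=0$ if
$\lambda_i(0)\ne\lambda_j(0)$ and such that the functions
$\bar w_j=\sum_ic_{ij}\bar u_i$ are holomorphic in $z\in U$ and form a
basis of $V_z$ for every $z\in U$.

{\rm ii)} For any such $C$ there are differential operators
$R_{ij}(x,z,\p_x)$ on $N$, holomorphic in $z\in U\setminus\{0\}$ with at
most a pole at $0$, which satisfy
\begin{equation}\label{eq:shape}
 R_{ij}=\begin{cases}
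  0&\text{if }\lambda_i(0)-\lambda_j(0)\notin\mathbb N^n,\\
  c_{ij}(z)&\text{if }\lambda_i(0)=\lambda_j(0)
 \end{cases}
\end{equation}
and have the following property. For every $\phi\in\UAN$ the function
\[
 W_j\phi=\sum_{i=1}^rT_i(R_{ij}\phi)
\]
is holomorphic in $z\in U$ and lies in $\Sol_z$ for each $z\in U$. Its
complete leading term is $\phi\bar w_j$ at $z=0$, provided
$\phi(\cdot,0)\ne0$, and for $z\ne0$ it is
\begin{equation}\label{eq:lead}
 \phi\bar w_j+\sum_{\lambda_i(0)>\lambda_j(0)}(R_{ij}\phi)\,\bar u_i.
\end{equation}

{\rm iii)} For every $z\in U$ the map
$W:\AN^r\to\Sol_z$, $(\phi_j)\mapsto\sum_jW_j\phi_j$, is bijective.
\end{theorem}
\begin{proof}
i) Put $B_0(z)=(\beta_k\bar u_j)_{k,j}$. By \eqref{eq:beta} it is
holomorphic, and its $(k,j)$ entry vanishes unless $\mu_k=\lambda_j(0)$.
If $\det B_0\equiv0$, there is a nonzero holomorphic column $a(z)$ with
$B_0a=0$. Then $\sum a_j\bar u_j$ is a nonzero family of solutions of
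$\overline{\mathcal M}$ with zero boundary values, contrary to
Lemma~\ref{lem:pole}. So we may assume that $B_0(z)$ is invertible for
$z\ne0$. Some term in the expansion of $\det B_0$ is nonzero, and hence we
can renumber the $v_k$ so that $\mu_k=\lambda_k(0)$. Then $B_0$ is block
diagonal, with one block for each value of $\lambda_j(0)$.

Take $C=B_0^{-1}$. Then $\beta_k\bar w_j=\delta_{kj}$. By
Lemma~\ref{lem:pole} the $\bar w_j$ have no pole, and their values at
$z=0$ are $r$ linearly independent elements of $V_0$.

ii) Let $C$ be any matrix as in i). The matrix
$G=B_0C=(\beta_k\bar w_j)$ is holomorphic on $U$, and $G(0)$ is invertible
because the $\bar w_j|_{z=0}$ form a basis of $V_0$. By \eqref{eq:beta},
$B=\beta T$ is the matrix of differential operators
\[
 B_{kj}=b_k\bigl(\lambda_j(z)-\lambda_j(0)\bigr)\,
        D_{j,\,\lambda_k(0)-\lambda_j(0)},
\]
where $D_{j,\gamma}=0$ for $\gamma\notin\mathbb N^n$. Since $D_{j,0}=f_j$,
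we have $B=B_0+E$ with $E_{kj}=0$ unless $\lambda_k(0)>\lambda_j(0)$. The
matrix $B_0^{-1}E$ has the same property, so $(B_0^{-1}E)^r=0$. Define
\begin{equation}\label{eq:R}
 R=B^{-1}G=\sum_{s=0}^{r-1}(-B_0^{-1}E)^s\,C.
\end{equation}
This is a matrix of differential operators with at most a pole at $z=0$.
It is invertible for $z\ne0$ and satisfies \eqref{eq:shape}. For $W=TR$
and $\phi\in\UAN^r$ we get
\begin{equation}\label{eq:norm}
 \beta W\phi=BR\phi=G\phi.
\end{equation}
The right side has no pole. By Lemma~\ref{lem:pole} the family $W\phi$
has none either, and its value at $z=0$ lies in $\Sol_0$.

For $z\ne0$, \eqref{eq:lead} follows from Corollary~\ref{cor:gen} and
\eqref{eq:shape}. By \eqref{eq:shape} again, $W_j\phi-\phi\bar w_j$ for
$\phi\in\UAN$ consists of terms $t^{\lambda_i(z)+\gamma}a(x,z)$ with
$\lambda_i(0)+\gamma>\lambda_j(0)$. So its value at $z=0$ has only
exponents $>\lambda_j(0)$, whereas $\bar w_j|_{z=0}$ has the single
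exponent $\lambda_j(0)$. This gives the leading term at $z=0$.

iii) For $z\ne0$ both $T$ and $R$ are bijective. For $z=0$ the map
$\beta W=G(0)$ is bijective on $\AN^r$ by \eqref{eq:norm}, and $\beta$ is
injective on $\Sol_0$. Hence $W$ is bijective.
\end{proof}

\begin{remark}\label{rem:lead}
In \cite{O2} the complete leading term is said to be $\phi\bar w_j$ for
every fixed $z$. For $z\ne0$ this must be understood modulo the terms whose
exponents tend to a limit $>\lambda_j(0)$ as $z\to0$. Indeed
\eqref{eq:lead} holds for any operators of the form \eqref{eq:shape},
including those constructed there. By Corollary~\ref{cor:gen} the literal
reading would force $R=C$, and the next section shows that this can leave
a pole.
\end{remark}

\section{An example on the upper half plane}\label{sec:EX}
Let $n=n'=m=1$, $q=0$, $|z|<\frac12$ and
\[
 P_0=t^2(\p_t^2+\p_x^2)+\tfrac14-(1+z)^2
    =(\vartheta-\tfrac12)^2-(1+z)^2+t^2\p_x^2.
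\]
We take $\bar u_1=t^{-\frac12-z}$, $\bar u_2=t^{\frac32+z}$ and $C=I$. The
recursion \eqref{eq:rec} gives
\[
 T_1\phi=t^{-\frac12-z}\Bigl(\phi+\frac{t^2}{4z}\phi''+\cdots\Bigr),\qquad
 T_2\phi=t^{\frac32+z}(\phi+\cdots),
\]
so $T_1\phi$ has a pole if $\phi\in\AN$ and $\phi''\ne0$. As boundary
values we take the coefficients of $t^{-\frac12}$ and $t^{\frac32}$ in the
terms free of logarithms. Then
\[
 B=\begin{pmatrix}1&0\\ \frac1{4z}\p_x^2&1\end{pmatrix},\qquad
 R=\begin{pmatrix}1&0\\ -\frac1{4z}\p_x^2&1\end{pmatrix},
\]
and
\[
 W_1\phi=t^{-\frac12-z}\phi
   +\frac{t^{\frac32-z}-t^{\frac32+z}}{4z}\,\phi''+\cdots.
\]
The choice of $R$ involves only the coefficient of $t^{\frac32}$, and
Lemma~\ref{lem:pole} guarantees that the poles of all higher terms cancel
as well. At $z=0$ we obtain the solution
$t^{-\frac12}\phi-\frac12t^{\frac32}(\log t)\,\phi''+\cdots$.

\end{document}
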